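# Boundary decay and heat kernel estimates for censored Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the process obtained from an isotropic unimodal Lévy process by suppressing the jumps that leave a bounded $C^{1,1}$ open set. The Lévy density is only assumed to be positive and doubling near the origin. Let $M$ be its truncated second moment. We show that the lifetime is finite exactly when $W(r)=\int_0^r ds/M(s)$ converges, and that $W$ is then the exact boundary decay rate of the mean lifetime and of the survival probability. For subordinate Brownian motions with a lower scaling condition we obtain sharp two-sided estimates of the heat kernel and the Green function. The critical orders one and two are both allowed.

## 1. Introduction

The censored version of a jump process in an open set $D$ is obtained by cancelling every jump that would leave $D$. Its generator is a regional non-local operator, in which the integration is restricted to $D$. A censored process can die only by approaching $\partial D$. The basic questions are whether it does so, and at what rate its transition density then vanishes at the boundary.

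For isotropic $\alpha$-stable processes the answers are known. Bogdan, Burdzy and Chen [3] proved that the lifetime in a bounded Lipschitz set is finite if and only if $\alpha>1$. They also showed that in $C^{1,1}$ sets harmonic functions decay like the distance to the boundary raised to the power $\alpha-1$. Sharp Green function and heat kernel estimates followed in [8, 9]. The theory has since been extended to less smooth sets, variable coefficients, critical killing and kernels that blow up at the boundary; see [10, 11, 12, 15]. In these works the explicit rates come from applying a homogeneous half-space operator to power functions.

Much less is known without self-similarity. Wagner [20] gave sufficient conditions, in terms of scaling indices, for the lifetime to be finite or infinite. To our knowledge the boundary decay rate has remained open for such processes. For *killed* processes the rate is known in great generality (see [6, 14, 16, 17]), and fluctuation theory supplies a harmonic function of the half-line. No such formula is available after censoring. In this paper we determine the rate for censored processes.

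Our starting point is the work of Kim and Mimica [16] on killed subordinate Brownian motions of order up to and including two. At order two the time scale is given by the truncated second moment and not by the tail of the Lévy measure, so counting jumps does not give sharp lower bounds on exit probabilities. They instead apply the generator to the square of the distance to the boundary [16, Lemma 4.6 and Proposition 4.7], and combine this with a half-line harmonic function composed with the distance.

We follow that plan, with two new ingredients. First, we construct the half-line harmonic function from an equilibrium measure, so that it has constant flux. The flux identity controls both its size and the error caused by the curvature of $\partial D$, and no pointwise bound on its derivative is needed. Second, the distance function itself is strongly subharmonic for the censored process, and it absorbs that error.

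We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $f\asymp g$ if $f/g$ lies between two positive constants. Let $X$ be a Lévy process in $\mathbb R^d$, $d\ge1$, with characteristic exponent
$$\Psi(\xi)=\int_{\mathbb R^d}(1-\cos \xi\cdot z)\,j(|z|)\,dz,$$
where $j:(0,\infty)\to(0,\infty)$ is non-increasing and $\int j(|z|)dz=\infty$. Put
$$M(r)=\int_{\mathbb R^d}(|z|\wedge r)^2j(|z|)\,dz,\qquad \Phi(r)=\frac{r^2}{M(r)},\qquad W(r)=\int_0^r\frac{ds}{M(s)}.$$
Both $M$ and $\Phi$ are continuous and increasing, and $W$ is concave when it is finite. For $r>0$ and $\lambda\ge1$,
$$\Phi(\lambda r)\le\lambda^2\Phi(r),\qquad \frac{\Phi(r)}r\le W(r),\qquad r^dj(r)+\int_{|z|>r}j(|z|)dz\le\frac C{\Phi(r)}.\tag{1.1}$$
By [5], $\Psi(\xi)\asymp1/\Phi(1/|\xi|)$. Hence $W(r)\asymp\int_{1/r}^\infty d\lambda/\Psi(\lambda e_1)$.

**Definition 1.1.**

1. Condition **(J)** holds if $j(r)\le Cj(2r)$ for $0<r\le1$.
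2. Condition **(L)** holds if $\Phi(R)/\Phi(r)\ge c(R/r)^\gamma$ for some $c,\gamma>0$ and all $0<r\le R\le1$.

Each condition extends to any bounded range of radii.

Let $D$ be a bounded $C^{1,1}$ open set, that is, one satisfying uniform interior and exterior ball conditions. Let $\delta(x)$ be the distance from $x$ to $D^c$. The *censored process* $Y$ is obtained from $X$ by deleting each jump that would take $Y$ out of $D$. While $\delta(Y)>\varepsilon$ only jumps of size at least $\varepsilon$ are affected, so this rule is unambiguous. The lifetime $\zeta$ is the limit, as $\varepsilon\to0$, of the exit times from $\{\delta>\varepsilon\}$. The Dirichlet form of $Y$ is the closure of
$$\mathcal E(f)=\frac12\iint_{D\times D}(f(x)-f(y))^2j(|x-y|)\,dx\,dy$$
on the Lipschitz functions with compact support in $D$; see [3, Theorem 2.1] and [20].

Conditioning on the jumps larger than $\varepsilon$ shows that $\mathbb P_x(Y_t\in\cdot\,,\,t<\zeta)$ is absolutely continuous for every $x$. We denote by $p(t,x,y)$ the symmetric density that satisfies the semigroup property everywhere. When $W$ is finite, set
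$$S_t(x)=1\wedge\frac{W(\delta(x))}{W(\Phi^{-1}(t))}.$$

**Theorem 1.2.** *Assume (J), and let $D$ be a bounded $C^{1,1}$ open set.*

*(a) If $W(1)=\infty$, then $\mathbb P_x(\zeta=\infty)=1$ for every $x\in D$.*

*(b) If $W(1)<\infty$, then for every $T>0$,*
$$\mathbb E_x\zeta\asymp W(\delta(x)),\qquad \mathbb P_x(\zeta>t)\asymp S_t(x),\qquad x\in D,\ 0<t\le T.$$

For the heat kernel, define
$$q_c(t,r)=t\,j\big(r\vee\Phi^{-1}(t)\big)+\Phi^{-1}(t)^{-d}\exp\Big(-\frac{c\,r^2}{\Phi^{-1}(t)^2}\Big).$$

**Theorem 1.3.** *Let $X$ be a subordinate Brownian motion without Gaussian part. Assume (J), (L) and $W(1)<\infty$. Let $D$ be a bounded connected $C^{1,1}$ open set, and let $T>0$.*

*(a) There are $C,c_1,c_2>0$ such that for $0<t\le T$ and $x,y\in D$,*
$$C^{-1}S_t(x)S_t(y)\,q_{c_1}(t,|x-y|)\le p(t,x,y)\le C\,S_t(x)S_t(y)\,q_{c_2}(t,|x-y|).$$

*(b) For $t\ge T$ and $x,y\in D$,*
$$p(t,x,y)\asymp e^{-\lambda_Dt}\,W(\delta(x))\,W(\delta(y)),$$
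*where $-\lambda_D<0$ is the top eigenvalue of the generator of $Y$.*

In the stable case $W(r)\asymp r^{\alpha-1}$, in agreement with [3, 9]. Conditions (J) and (L) hold for all the processes in [16, Theorem 1.3], and the restriction on the lower scaling index imposed there is not needed here. We do not know whether (J) can be removed.

Section 2 constructs the half-line harmonic function. Section 3 contains the barriers and the exit estimates, and Section 4 proves Theorem 1.2. Theorem 1.3 is proved in Sections 5 and 6. Section 7 gives Green function estimates and Section 8 gives examples.

Constants $c,C$ may change from line to line and may depend on $j$, $D$ and $T$. After a dilation we assume that $\operatorname{diam}D\le1/2$. Condition (J) is in force throughout.

## 2. Preliminary estimates on the half-line

The process $Y$ does not depend on the values of $j$ on $(1,\infty)$. In Sections 2 and 3, and in the proof of Theorem 1.2(a), we therefore redefine $j(r)=j(1)r^{-d-2}$ for $r>1$. This changes $M$, $\Phi$ and $W$ on $(0,1]$ only by bounded factors, and (J) now holds for all $r>0$.

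Let $\nu(|t|)$ be the Lévy density of one coordinate of $X$. It is non-increasing in $|t|$. Put
$$\bar\nu(t)=\int_t^\infty\nu(u)\,du,\qquad N(t)=\int_t^\infty\bar\nu(u)\,du=\int_t^\infty(u-t)\nu(u)\,du.$$
If $g\ge0$ is non-decreasing and $\lambda\ge1$, then
$$\int_0^\infty g(t)\nu(t)\,dt\le\int_{\mathbb R^d}g(\lambda|z|)j(|z|)\,dz\le C_\lambda\int_0^\infty g(t)\nu(t)\,dt.\tag{2.1}$$
For the second inequality, substitute $z=w/(2\lambda)$, use (J), and restrict to the cone $w_d\ge|w|/2$ by isotropy. In particular,
$$M(r)\asymp\int_0^\infty(t\wedge r)^2\nu(t)\,dt=2\int_0^rt\bar\nu(t)\,dt,\tag{2.2}$$
$$\int_{|z|>t/2}j(|z|)\,dz\le C\bar\nu(t),\qquad\int_{|z|>t/4}|z|\,j(|z|)\,dz\le CN(t).\tag{2.3}$$
For $r<\varepsilon$ we also have
$$r\int_0^rN(u)\,du\le\int_0^\infty(t\vee r)(t\wedge r)^2\nu(t)\,dt\le\varepsilon M(r)+r^2\int_\varepsilon^\infty t\nu(t)\,dt.$$
Since $r^2=o(M(r))$, it follows that
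$$r\int_0^rN(u)\,du=o(M(r)),\qquad r\to0.\tag{2.4}$$

For $a,b>0$ and finite measures $\mu,\mu'$ on $(0,\infty)$, define
$$k(a,b)=\int_{|a-b|}^{a\vee b}\bar\nu(t)\,dt=N(|a-b|)-N(a\vee b),\qquad K\mu(a)=\int k(a,b)\,\mu(db),$$
and $I(\mu,\mu')=\int K\mu\,d\mu'$, $I(\mu)=I(\mu,\mu)$. If $\mu=df$, then
$$K\mu(a)=\int_0^a\int_a^\infty(f(v)-f(u))\,\nu(v-u)\,dv\,du$$
is the flux of $f$ across the level $a$. By Tonelli's theorem,
$$I(\mu,\mu')=\int_0^\infty\!\!\int_0^\infty\mu((u,u+t))\,\mu'((u,u+t))\,du\,\nu(t)\,dt,\tag{2.5}$$
so $I$ satisfies the Cauchy–Schwarz inequality.

For fixed $b$, the function $k(\cdot,b)$ is increasing and convex on $(0,b)$, with $k(0+,b)=0$. On $(b,\infty)$ it is non-increasing and convex, because its second derivative there is $\nu(a-b)-\nu(a)\ge0$.

**Lemma 2.1.** *Let $0<r\le1$.*

*(a) If $W(1)<\infty$ and $\mu$ is carried by $(0,r]$, then $\mu((0,r])^2\le CW(r)I(\mu)$.*

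*(b) If $0\le\varepsilon<r$ and the measure $\omega(da)=\mathbf 1_{(\varepsilon,r)}(a)\,da/M(a)$ has finite mass $|\omega|$, then $I(\omega)\le C|\omega|$.*

**Proof.** (a) Let $r_i=2^{-i}r$ for $i\ge0$. Let $\mu_i$ be the restriction of $\mu$ to $(r_i/2,r_i]$, and let $m_i$ be its mass. The function $u\mapsto\mu_i((u,u+t))$ vanishes for $u\ge r_i$, and its integral over $u>0$ equals
$$\int(a\wedge t)\,\mu_i(da)\ge m_i(t\wedge r_i)/2.$$
By (2.5), Cauchy–Schwarz and (2.2), $I(\mu_i)\ge c\,m_i^2M(r_i)/r_i$. Since $k\ge0$,
$$\Big(\sum_i m_i\Big)^2\le C\sum_i I(\mu_i)\,\sum_i\frac{r_i}{M(r_i)}\le C\,I(\mu)\,W(r).$$

(b) By symmetry it suffices to bound $\int_a^\infty k(a,b)\,db/M(b)$ uniformly in $a$. The range $a<b<2a$ contributes at most $M(a)^{-1}\int_0^{2a}t\bar\nu(t)\,dt\le C$. For $b\ge2a$ we have $k(a,b)\le a\bar\nu(b/2)\le4aM(b)/b^2$, so this range contributes at most $2$. $\square$

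The existence part of the next proof is Frostman's classical argument (see [18]), applied to the kernel $k$.

**Proposition 2.2.** *Suppose $W(1)<\infty$. There is a finite measure $\mu$ on $(0,1]$ without atoms such that*
$$K\mu\le1\ \text{ on }(0,\infty),\qquad K\mu=1\ \text{ a.e. on }(0,1).\tag{2.6}$$
*The function $h(a)=\mu((-\infty,a])$ satisfies $h\asymp W$ on $(0,1]$.*

**Proof.** We have $N(0+)=\infty$, since otherwise (2.2) gives $M(r)\le Cr$ and $W(1)=\infty$. Thus $k$ is continuous with values in $[0,\infty]$, and it is infinite on the diagonal.

Let $E$ be the infimum of $I$ over probability measures on $(0,1]$. By Lemma 2.1, $0<E<\infty$, and a minimizing sequence is tight in $(0,1]$. By lower semicontinuity there is a minimizer $\mu_0$. It has no atoms because its energy is finite.

We perturb $\mu_0$ in two ways. The measures $(1+\varepsilon g)\mu_0$, with $g$ bounded and $\int g\,d\mu_0=0$, show that $K\mu_0=E$ holds $\mu_0$-a.e. The measures $(1-\varepsilon)\mu_0+\varepsilon\mu'$, with $\mu'$ a probability measure with bounded density, show that $K\mu_0\ge E$ Lebesgue-a.e. on $(0,1)$.

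By lower semicontinuity, $K\mu_0\le E$ on the support of $\mu_0$ in $(0,1]$. Let $(a_1,a_2)$ be a component of the complement of the support in $(0,\infty)$. If $a_1=0$ or $a_2=\infty$, then $K\mu_0\le E$ on it by the monotonicity of $k(\cdot,b)$. Otherwise $K\mu_0$ is convex on $(a_1,a_2)$ and, by monotone convergence, continuous on $[a_1,a_2]$, so again $K\mu_0\le E$. Hence $\mu=\mu_0/E$ satisfies (2.6).

Fix $r\le1$. Let $\mu'$ and $\mu''$ be the restrictions of $\mu$ to $(0,r]$ and $(r,1]$. By (2.6), $I(\mu')\le h(r)$. Lemma 2.1(a) then gives $h(r)\le CW(r)$.

For the lower bound, let $\omega(da)=\mathbf 1_{(0,r/2)}(a)\,da/M(a)$. If $a\le r/2$ and $b>r$, convexity gives $k(a,b)\le k(r,b)/2$. Therefore $I(\mu'',\omega)\le|\omega|/2$. By (2.6) and Lemma 2.1(b),
$$|\omega|=I(\mu',\omega)+I(\mu'',\omega)\le\big(C\,h(r)\,|\omega|\big)^{1/2}+|\omega|/2.$$
Thus $h(r)\ge c|\omega|=cW(r/2)\ge cW(r)/2$. $\square$

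We record two consequences of (2.6). Since $k(r,b)\ge r\bar\nu(b)$ for $b\ge r$,
$$\int_{(r,1]}\bar\nu(b)\,\mu(db)\le\frac1r.\tag{2.7}$$
Next, let $\Theta(a)=\int N(a\vee b)\,\mu(db)$. Then
$$\int N(|a-b|)\,\mu(db)=1+\Theta(a)\ \text{ for a.e. }a\in(0,1),\qquad \Theta'=-\bar\nu h,\qquad hN\le\Theta.\tag{2.8}$$
Because $N(0+)=\infty$, dominated convergence gives
$$1+\Theta(a)=o(N(a)),\qquad a\to0.\tag{2.9}$$

## 3. Key estimates

Let $\rho$ be the signed distance to $\partial D$, positive in $D$. It is $1$-Lipschitz. There are $r_0\in(0,1/4)$ and $\Lambda\ge1$ such that $\rho$ is $C^{1,1}$ with $|\nabla\rho|=1$ on $\{|\rho|<2r_0\}$, and
$$|\rho(x+z)-\rho(x)-\nabla\rho(x)\cdot z|\le\Lambda|z|^2,\qquad|\rho(x)|\le r_0,\ z\in\mathbb R^d,\tag{3.1}$$
$$|\{x\in B(y,R):a<\rho(x)<b\}|\le CR^{d-1}(b-a),\qquad0\le a<b\le r_0.\tag{3.2}$$
Define the regional operators of $D$ and of the half-line by
$$\mathcal Lg(x)=\mathrm{p.v.}\!\int_D(g(y)-g(x))\,j(|y-x|)\,dy,\qquad\mathcal L_+f(a)=\mathrm{p.v.}\!\int_{-a}^\infty(f(a+t)-f(a))\,\nu(|t|)\,dt.$$
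Itô's formula and mollification give Dynkin's formula
$$\mathbb E_xg(Y_\tau)=g(x)+\mathbb E_x\int_0^\tau\mathcal Lg(Y_u)\,du.$$
It holds whenever $g$ is bounded, $g$ is $C^{1,1}$ near a compact subset of $D$, and $\tau$ is an integrable stopping time not exceeding the exit time from that set.

The next lemma measures the effect of curvature.

**Lemma 3.1.** *Let $x\in D$ and $a=\delta(x)\le r_0$. Let $f$ be continuous and non-decreasing, zero on $(-\infty,0]$, constant on $[2,\infty)$, and $C^2$ near $a$. Then*
$$|\mathcal L(f\circ\rho)(x)-\mathcal L_+f(a)|\le C\Big(\int N(|a-b|)\,df(b)+f(a)N(a)\Big).$$

**Proof.** Put $n=\nabla\rho(x)$ and $g(b)=(f(b)-f(a))\mathbf 1_{\{b>0\}}$. The two operators are the principal value integrals of $g(\rho(x+z))$ and of $g(a+n\cdot z)$ against $j(|z|)dz$. The total variation measure $|dg|$ is $df$ plus an atom of mass $f(a)$ at $0$. By (3.1), the difference of the operators is at most $\int m(b-a)\,|dg|(b)$, where
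$$m(u)=\int\mathbf 1\{|u-n\cdot z|\le\Lambda|z|^2\}\,j(|z|)\,dz.$$
It remains to show that $m(u)\le CN(|u|)$ for $|u|\le2$.

The region $|z|>1/\Lambda$ contributes a constant, which is at most $CN(2)$. Split the rest into shells $R/2<|z|\le R$ with $R=2^{-i}/\Lambda$. A shell contributes only if $R\ge|u|/2$. The part of it where the indicator equals one has volume at most $CR^{d+1}$. By (J), its contribution is at most a constant times the integral of $|z|j(|z|)$ over the shell. Summing over the shells and using (2.3) proves the claim. $\square$

The first test function below is the quadratic one of [16]. The second is specific to the censored problem.

**Lemma 3.2.** *Put $f_r(b)=(b_+\wedge3r)^2$ and $\ell_R(b)=b_+\wedge R$. Let $x\in D$ and $a=\delta(x)\le r_0$.*

*(a) If $r$ is small enough and $a\le r$, then $\mathcal L(f_r\circ\rho)(x)\ge cM(r)$.*

*(b) If $2a\le R\le1$, then*
$$\mathcal L(\ell_R\circ\rho)(x)\ge\frac12\int_a^\infty(t\wedge R)\,\nu(t)\,dt-C\int_0^RN(u)\,du.$$
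*In particular, $\mathcal L(\ell_1\circ\rho)(x)\ge N(a)/2-C$.*

**Proof.** (a) For $0<t<a$ we have $f_r(a+t)+f_r(a-t)-2f_r(a)=2t^2$. For $t\ge a$ we have $f_r(a+t)-f_r(a)\ge(t\wedge r)^2$. So $\mathcal L_+f_r(a)\ge cM(r)$ by (2.2). Since $N$ is decreasing, the error in Lemma 3.1 is at most $Cr\int_0^rN$. By (2.4) this is $o(M(r))$.

(b) The jumps with $|t|<a$ cancel, so $\mathcal L_+\ell_R(a)=\int_a^\infty(t\wedge(R-a))\,\nu(t)\,dt$. The error in Lemma 3.1 is at most $C\int_0^RN$. For the last assertion, note that $\int_a^\infty(t\wedge1)\nu(t)\,dt\ge N(a)-N(1)$. $\square$

Define $T_r=\inf\{t:\delta(Y_t)\ge r\}$ and $\sigma_r=T_r\wedge\zeta$.

**Proposition 3.3.** *Suppose $W(1)<\infty$. There is $r_1\in(0,r_0)$ such that, whenever $0<\delta(x)<r\le r_1$,*
$$\mathbb E_x\sigma_r\le C\,\Phi(r)\,\mathbb P_x(T_r<\zeta),\tag{3.3}$$
$$\mathbb P_x(T_r<\zeta)\asymp\frac{W(\delta(x))}{W(r)}.\tag{3.4}$$
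*Moreover, if $\tau$ is the exit time of $Y$ from $B(x,2r)$, then*
$$\mathbb P_x(\tau<\sigma_r)\le C\,\mathbb P_x(T_r<\zeta).\tag{3.5}$$

**Proof.** Let $\sigma^\varepsilon$ be the exit time from $\{\varepsilon<\delta<r\}$. As $\varepsilon\downarrow0$, the times $\sigma^\varepsilon$ increase to $\sigma_r$, and the events $\{\delta(Y_{\sigma^\varepsilon})\ge r\}$ increase to $\{T_r<\zeta\}$.

*Step 1: proof of (3.3).* Apply Dynkin's formula to $f_r\circ\rho$ at time $\sigma^\varepsilon\wedge n$. Lemma 3.2(a) shows that $\sigma^\varepsilon$ is integrable and that
$$cM(r)\,\mathbb E_x\sigma^\varepsilon\le9r^2\,\mathbb P_x(T_r<\zeta)+\varepsilon^2.$$
Letting $\varepsilon\to0$ gives (3.3).

*Step 2: barriers.* Let $h$ be as in Proposition 2.2. Put $h_n=h*\varphi_n$, where $\varphi_n$ is a smooth probability density supported in $[0,1/n]$. Regard $N$ as an even function on $\mathbb R$. Taylor's formula gives
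$$\int_0^\infty\big(h_n(a+t)+h_n(a-t)-2h_n(a)\big)\nu(t)\,dt=(N*h_n'')(a).$$
Since $h_n$ vanishes on $(-\infty,0]$, this means that $\mathcal L_+h_n=N*h_n''+\bar\nu h_n$. By (2.8), on $(1/n,1)$ we have
$$N*h_n'=1+\Theta*\varphi_n,\qquad\mathcal L_+h_n=\bar\nu h_n-(\bar\nu h)*\varphi_n.$$
Thus $\mathcal L_+h_n\to0$ locally uniformly on $(0,1)$. By Lemma 3.1 and (2.8), for each $\varepsilon>0$ and all large $n$,
$$|\mathcal L(h_n\circ\rho)|\le C\,(1+\Theta(\delta))\quad\text{on }\{\varepsilon\le\delta\le r_0\},\tag{3.6}$$
with $C$ independent of $\varepsilon$.

Since $h\asymp W$ and $W$ is concave, there is $\kappa>0$ with $\kappa\ell_1\le h/2$. By (2.9) and Lemma 3.2(b), we can choose $r_1$ so small that $\kappa\,\mathcal L(\ell_1\circ\rho)$ exceeds the right side of (3.6) on $\{0<\delta\le r_1\}$. Then, for large $n$,
$$\pm\mathcal L\big((h_n\pm\kappa\ell_1)\circ\rho\big)\ge0\quad\text{on }\{\varepsilon\le\delta\le r_1\}.$$
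Apply Dynkin's formula at $\sigma^\varepsilon$, let $n\to\infty$, and then let $\varepsilon\to0$. Because $h\pm\kappa\ell_1$ lies between $h/2$ and $3h/2$, we obtain
$$\mathbb E_x\big[h(\delta(Y_{T_r}));\,T_r<\zeta\big]\asymp h(\delta(x)).\tag{3.7}$$

*Step 3: proof of (3.4).* The upper bound follows from (3.7) and the monotonicity of $h$. For the lower bound we control the overshoot. By the Lévy system, (2.3) and (2.7),
$$\mathbb E_x\big[(h(\delta(Y_{T_r}))-h(3r))_+;\,T_r<\zeta\big]\le\mathbb E_x\sigma_r\int_{(3r,1]}\int_{|z|>b-r}j(|z|)\,dz\,\mu(db)\le\frac Cr\,\mathbb E_x\sigma_r.$$
Combining this with (3.7), (3.3) and (1.1),
$$W(\delta(x))\le C\Big(W(r)+\frac{\Phi(r)}r\Big)\mathbb P_x(T_r<\zeta)\le C\,W(r)\,\mathbb P_x(T_r<\zeta).$$

*Step 4: proof of (3.5).* For $0<\delta(y)<r$, put
$$\beta(y)=\frac1{\Phi(r)}+\frac1r\int_{|z|\ge\delta(y)}(|z|\wedge2r)\,j(|z|)\,dz.$$
By (2.1), Lemma 3.2(b) and (2.4), we have $\beta\le Cr^{-1}\mathcal L(\ell_{2r}\circ\rho)+C/\Phi(r)$. Dynkin's formula and (3.3) therefore give
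$$\mathbb E_x\int_0^{\sigma_r}\beta(Y_u)\,du\le C\,\mathbb P_x(T_r<\zeta).$$
Let $0\le\chi\le1$ be smooth, with $\chi(x)=0$, $\chi=1$ outside $B(x,2r)$, $|\nabla\chi|\le C/r$ and $|\nabla^2\chi|\le C/r^2$. Use Taylor's formula for jumps shorter than $\delta(y)$ and the Lipschitz bound for the others. This gives $\mathcal L\chi\le C\beta$ on $\{0<\delta<r\}$. Since $\beta\ge0$,
$$\mathbb P_x(\tau<\sigma^\varepsilon)\le\mathbb E_x\chi(Y_{\tau\wedge\sigma^\varepsilon})\le C\,\mathbb E_x\int_0^{\sigma_r}\beta(Y_u)\,du.$$
Letting $\varepsilon\to0$ proves (3.5). $\square$

## 4. Lifetime and survival probability

**Proof of Theorem 1.2(a).** Let $\omega$ be as in Lemma 2.1(b), with $r=r_0$ and $\varepsilon>0$. Put $g_\varepsilon(x)=\omega((0,\delta(x)))/|\omega|$. This function is Lipschitz with compact support in $D$. As $\varepsilon\to0$ we have $|\omega|\to\infty$, so $g_\varepsilon\to1$ on $D$. By Tonelli's theorem,
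$$\mathcal E(g_\varepsilon)=|\omega|^{-2}\iint k_D(a,b)\,\omega(da)\,\omega(db),$$
where
$$k_D(a,b)=\iint_{D\times D}\mathbf 1\{\delta(x)<a\wedge b,\ \delta(y)>a\vee b\}\,j(|x-y|)\,dx\,dy.$$
Let $a<b\le r_0$ and $y=x+z$. The indicator forces $(b-|z|)_+<\delta(x)<a$. By (3.2), the set of such $x$ has measure at most $C\int_{b-a}^b\mathbf 1\{t<|z|\}\,dt$. Hence $k_D\le Ck$ by (2.3), and Lemma 2.1(b) gives $\mathcal E(g_\varepsilon)\le C/|\omega|\to0$.

By [13, Theorem 1.6.3] the form is recurrent, and hence conservative. So $\mathbb P_x(\zeta=\infty)=1$ for a.e. $x$. Absolute continuity and the Markov property extend this to every $x$. $\square$

**Proof of Theorem 1.2(b).** Let $t\le T$ and $r=\Phi^{-1}(t)\wedge r_1$. Then $t\asymp\Phi(r)$ and $W(r)\asymp W(\Phi^{-1}(t))$.

For every $b>0$, the probability that $X$ stays within $r/2$ of its starting point up to time $b\Phi(r)$ is at least some $c(b)>0$. This is [16, Lemma 2.5], which holds for symmetric Lévy processes. Since $Y=X$ until $X$ leaves $D$, we get $\mathbb P_y(\zeta>t)\ge c$ whenever $\delta(y)\ge r$. For $\delta(x)<r$, the strong Markov property and Markov's inequality give
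$$c\,\mathbb P_x(T_r<\zeta)\le\mathbb P_x(\zeta>t)\le t^{-1}\mathbb E_x\sigma_r+\mathbb P_x(T_r<\zeta).$$
Proposition 3.3 now yields $\mathbb P_x(\zeta>t)\asymp S_t(x)$.

In particular, $\mathbb E_x\zeta\ge\mathbb P_x(\zeta>1)\ge cW(\delta(x))$. Also, there is $\varepsilon>0$ such that $\mathbb P_y(\zeta>1)\le1/2$ whenever $\delta(y)\le\varepsilon$. From any other point, $Y$ jumps into this layer at a rate bounded below. Hence $\sup_y\mathbb P_y(\zeta>t_0)\le3/4$ for some $t_0$, and $\sup_y\mathbb E_y\zeta<\infty$. Finally, for $\delta(x)<r_1$,
$$\mathbb E_x\zeta\le\mathbb E_x\sigma_{r_1}+\mathbb P_x(T_{r_1}<\zeta)\,\sup_y\mathbb E_y\zeta\le CW(\delta(x)).\qquad\square$$

## 5. Upper bound estimates

In Sections 5–7 we assume the hypotheses of Theorem 1.3 and use the original $j$. We write $s=\Phi^{-1}(t)$ and $r=|x-y|$, and we take $t\le T$.

By (L), multiplying $t$ by a constant changes $s$ and $S_t$ by bounded factors. It changes $q_c$ only by a bounded factor and in the value of $c$. The function $q_c(t,\cdot)$ is non-increasing, and (1.1) and (J) give
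$$q_c\le Cs^{-d},\qquad\int_{\mathbb R^d}q_c(t,|z|)\,dz\le C,\qquad q_c(t,r/2)\le Cq_{c/4}(t,r).\tag{5.1}$$

We first prove a bound without boundary factors. We use the standard combination of Davies' method and truncation of large jumps [2, 7]. Related bounds at order two in $\mathbb R^d$ are in [1, 19].

**Lemma 5.1.** *There are $C,c>0$ such that $p(t,x,y)\le Cq_c(t,r)$.*

**Proof.** Consider the closure of $\mathcal E$ on all Lipschitz functions on $\overline D$. The form of $Y$ is its part on $D$, so its heat kernel $\bar p$ dominates $p$ almost everywhere.

*Step 1: a Nash inequality.* On $D'=\{\rho>-r_0\}$, define $\pi(x)=x$ if $x\in\overline D$, and $\pi(x)=x-2\rho(x)\nabla\rho(x)$ otherwise. This map is Lipschitz, and it is bi-Lipschitz on $D'\setminus\overline D$. By (J), $j(|x-y|)\le Cj(|\pi x-\pi y|)$ on $D'\times D'$.

Let $g$ be the product of $f\circ\pi$ and a Lipschitz cutoff that equals $1$ on $D$ and is supported in $D'$. Then $\|g\|_1\le C\|f\|_1$ and $\int\Psi|\hat g|^2\le C(\mathcal E(f)+\|f\|_2^2)$. Splitting $\int|\hat g|^2$ at $|\xi|=1/u$ gives
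$$\|f\|_2^2\le C\Phi(u)\big(\mathcal E(f)+\|f\|_2^2\big)+Cu^{-d}\|f\|_1^2,\qquad u>0.$$
For $R\in[s,\infty]$, let $\mathcal E^R$ be the form that keeps only the jumps of length at most $R$. Put $Q(f)=\mathcal E^R(f)+t^{-1}\|f\|_2^2$. By (1.1), $\mathcal E(f)+\|f\|_2^2\le CQ(f)$. Therefore
$$\|f\|_2^2\le Ct(u/s)^\gamma Q(f)+Cu^{-d}\|f\|_1^2,\qquad u>0.$$
This follows from (L) for $u\le s$ and is trivial for $u>s$. Optimizing in $u$,
$$\|f\|_2^{2+2\gamma/d}\le A\,Q(f)\,\|f\|_1^{2\gamma/d},\qquad A=Cts^{-\gamma}.$$

*Step 2: Davies' bound.* By [7, Theorem 3.25], this inequality implies that for every Lipschitz $\psi$, the heat kernel of $\mathcal E^R$ satisfies a.e.
$$\bar p^R(t,x,y)\le C(A/t)^{d/\gamma}\exp\big(-|\psi(x)-\psi(y)|+Ct\,\Gamma(\psi)\big),$$
where
$$\Gamma(\psi)=\sup_{u\in D}\int_{D\cap B(u,R)}\big(e^{|\psi(v)-\psi(u)|}-1\big)^2j(|v-u|)\,dv.$$
Taking $R=\infty$ and $\psi=0$ gives $\bar p\le Cs^{-d}$. This is enough when $\epsilon r\le s$, where $\epsilon$ is defined by $1/(6\epsilon)=1+d/\gamma$.

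Suppose $R=\epsilon r>s$. Let $\psi$ be linear, with slope $\lambda\ge0$ in the direction $x-y$. Put $\theta=tR^dj(R)$, so that $\theta\le C(s/R)^\gamma$ by (1.1) and (L).

Jumps shorter than $1/\lambda$ contribute at most $Ct/\Phi(1/\lambda)\le C(1+\lambda^2s^2)$ to $t\Gamma(\psi)$. Longer jumps occur only if $\lambda R>1$. By (J), they contribute at most
$$Cte^{2\lambda R}R^dj(1/\lambda)\le C\theta e^{3\lambda R}.$$
Hence
$$\bar p^R(t,x,y)\le Cs^{-d}\exp\big(-\lambda r+C_1\lambda^2s^2+C_1\theta e^{3\lambda R}\big).$$
Choose $\lambda=\dfrac r{2C_1s^2}\wedge\dfrac{\log_+(1/\theta)}{3R}$. Then
$$\bar p^R(t,x,y)\le Cs^{-d}\big(e^{-r^2/(4C_1s^2)}+\theta^{1+d/\gamma}\big)\le Cs^{-d}e^{-cr^2/s^2}+Ctj(R).$$
Countably many choices of $R$ and $\psi$ suffice here, so null sets cause no difficulty.

*Step 3: large jumps.* The generators of $\mathcal E$ and $\mathcal E^R$ differ by a bounded operator. It is an integral operator with kernel at most $j(R)$, minus multiplication by a non-negative function. Both semigroups are symmetric and sub-Markovian, so Duhamel's formula gives $\bar p\le\bar p^R+tj(R)$. By (J), the lemma holds for a.e. $(x,y)$.

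To obtain it everywhere, write $p(t)$ as the composition of $p(\varepsilon)$, $p(t-2\varepsilon)$ and $p(\varepsilon)$. Then let $\varepsilon\to0$, using the continuity of $q_c$. $\square$

The next argument follows the decomposition used in [4] and [16, Section 5].

**Proof of the upper bound in Theorem 1.3(a).** We first show that, for every $x$ and a.e. $y$,
$$p(t,x,y)\le C\,S_t(x)\,q_c(t,r).\tag{5.2}$$
Put $s_1=s\wedge r_1$. If $\delta(x)\ge s_1$, this is Lemma 5.1. If $r\le8s$, it follows from Theorem 1.2(b), since
$$p(t,x,y)\le\mathbb P_x(\zeta>t/2)\,\sup_zp(t/2,z,y).$$

In the remaining case, let $\tau_U$ be the exit time from $U=\{0<\delta<s_1\}\cap B(x,2s_1)$. Proposition 3.3 gives
$$\mathbb P_x(\tau_U<\zeta)\le CS_t(x),\qquad\mathbb E_x\tau_U\le CtS_t(x).$$
Since $U\subset B(x,r/4)$, the strong Markov property gives
$$p(t,x,y)=\mathbb E_x\big[p(t-\tau_U,Y_{\tau_U},y);\ \tau_U<t\wedge\zeta\big].$$
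We split this expectation according to the exit position.

If $|Y_{\tau_U}-x|\le r/2$, then $|Y_{\tau_U}-y|\ge r/2\ge s$. By Lemma 5.1 the integrand is then at most $Cq_c(t,r)$, with a smaller $c$, uniformly in $\tau_U$. This part is at most $CS_t(x)q_c(t,r)$.

Otherwise $Y$ leaves $U$ by a jump longer than $r/4$. By the Lévy system and $\int p(u,z,y)\,dz\le1$, this part is at most $j(r/4)\,\mathbb E_x\tau_U\le CS_t(x)\,tj(r)$. This proves (5.2).

Finally, apply (5.2) to both factors in $p(t,x,y)=\int_Dp(t/2,x,z)\,p(t/2,y,z)\,dz$. One of $|x-z|$ and $|y-z|$ is at least $r/2$, so (5.1) gives the upper bound. $\square$

## 6. Lower bound estimates

Let $p^X_D$ be the transition density of $X$ killed on leaving $D$. Then $p\ge p_D^X$ a.e. We use two interior bounds, which require only (L) and are given by [16, Propositions 3.5 and 3.6(a)]. For every $b>0$ there are $c,C>0$ such that, if $t\le T$ and $\delta(u)\wedge\delta(v)\ge bs$, then
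$$p_D^X(t,u,v)\ge cs^{-d}e^{-C|u-v|^2/s^2},\tag{6.1}$$
$$p_D^X(t,u,v)\ge c\,t\,j(|u-v|)\quad\text{if also }|u-v|\ge bs.\tag{6.2}$$
The following lemma is the censored counterpart of [16, Lemma 6.2].

**Lemma 6.1.** *There are $A\ge2$ and $c>0$ such that the set*
$$B_x=\{z\in D:\ |z-x|\le As,\ \delta(z)\ge A^{-d}s\}$$
*satisfies $\int_{B_x}p(t,x,z)\,dz\ge cS_t(x)$ for all $x\in D$ and $t\le T$.*

**Proof.** By Theorem 1.2(b), $p(t,x,\cdot)$ has total mass at least $c_0S_t(x)$. By (5.2), (1.1) and (L), its mass outside $B(x,As)$ is at most
$$CS_t(x)\Big(A^{-\gamma}+\int_{|w|>A}e^{-c|w|^2}dw\Big).$$
By (5.2) and (3.2), for large $A$ its mass in $B(x,As)\cap\{\delta<A^{-d}s\}$ is at most $CS_t(x)/A$. Choose $A$ so that these two bounds add up to at most $c_0S_t(x)/2$. $\square$

**Proof of the lower bound in Theorem 1.3(a).** Let $u\in B_x$ and $v\in B_y$. Then $|u-v|\le r+2As$, so (6.1) gives
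$$p_D^X(t,u,v)\ge cs^{-d}e^{-Cr^2/s^2}.$$
If $r\le3As$, the right side is also at least $c\,tj(r\vee s)$, by (1.1). If $r>3As$, then $As\le|u-v|\le2r$, and (6.2) and (J) give $p_D^X(t,u,v)\ge c\,tj(r)$. In both cases $p_D^X(t,u,v)\ge c\,q_C(t,r)$. By Lemma 6.1,
$$p(3t,x,y)\ge\int_{B_x}\int_{B_y}p(t,x,u)\,p_D^X(t,u,v)\,p(t,v,y)\,dv\,du\ge c\,S_t(x)S_t(y)\,q_C(t,r).$$
Replacing $t$ by $t/3$ completes the proof. $\square$

**Proof of Theorem 1.3(b).** By part (a), $p(T,x,y)\asymp W(\delta(x))W(\delta(y))$. So the semigroup is compact and has a non-negative principal eigenfunction $\varphi$. The identity
$$\varphi(x)=e^{\lambda_DT}\int_Dp(T,x,z)\varphi(z)\,dz$$
gives $\varphi\asymp W(\delta)$. Also $\lambda_D>0$, because $\mathbb E_x\zeta$ is bounded. For $t>T$, the semigroup property gives
$$p(t,x,y)\asymp\varphi(x)\int_D\varphi(z)\,p(t-T,z,y)\,dz=e^{-\lambda_D(t-T)}\varphi(x)\varphi(y).\qquad\square$$

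## 7. Green function estimates

Let $G(x,y)=\int_0^\infty p(t,x,y)\,dt$.

**Theorem 7.1.** *Under the assumptions of Theorem 1.3, if $d\ge3$, then for distinct $x,y\in D$,*
$$G(x,y)\asymp\frac{\Phi(|x-y|)}{|x-y|^d}\Big(1\wedge\frac{W(\delta(x))}{W(|x-y|)}\Big)\Big(1\wedge\frac{W(\delta(y))}{W(|x-y|)}\Big).$$

**Proof.** Put $w(t)=\int_0^tdu/\Phi^{-1}(u)$. Integration by parts gives $w(\Phi(r))=W(r)+\Phi(r)/r$, which lies between $W(r)$ and $2W(r)$. By (1.1), $\Phi^{-1}(\lambda u)\ge\lambda^{1/2}\Phi^{-1}(u)$ for $\lambda\ge1$, so $w(\lambda t)\le\lambda^{1/2}w(t)$. Hence
$$S_t\le2\,(t_0/t)^{1/2}\,S_{t_0},\qquad t\le t_0.\tag{7.1}$$

Take $T=2\Phi(1)$ and $t_0=\Phi(r)$, and put $\Sigma=S_{t_0}(x)S_{t_0}(y)$. We must show that $G(x,y)\asymp t_0r^{-d}\Sigma$. The lower bound follows by integrating Theorem 1.3(a) over $(t_0,2t_0)$. For the upper bound we consider three ranges of $t$.

- For $t\le t_0$, (1.1) gives $q_c(t,r)\le Cr^{-d}t/t_0$. By (7.1), $p(t,x,y)\le Cr^{-d}\Sigma$.
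- For $t_0\le t\le T$, we have $p(t,x,y)\le Cs^{-d}\Sigma\le Cr^{-d}(t_0/t)^{d/2}\Sigma$.
- By Theorem 1.3(b), the integral over $(T,\infty)$ is at most $C\Sigma$, and $t_0r^{-d}\ge c$.

Since $d\ge3$, each range contributes at most $Ct_0r^{-d}\Sigma$. $\square$

## 8. Examples

The comparisons below hold for small values of $r$, $t$ and $\delta(x)$.

**Orders above one.** If (L) holds with $\gamma>1$, then $W(r)\asymp\Phi(r)/r$. In particular, Theorem 1.2 gives the rate $\delta^{\alpha-1}$ for every non-increasing $j(r)\asymp r^{-d-\alpha}$ with $1<\alpha<2$, even when $r^{d+\alpha}j(r)$ oscillates as $r\to0$.

**Order two.** Let the subordinator have Laplace exponent $\lambda/\log(1+\lambda)-1$, as in [16, Section 8]. Then $j(r)\asymp r^{-d-2}\log^{-2}(1/r)$ and $M(r)\asymp1/\log(1/r)$. Hence
$$\mathbb E_x\zeta\asymp\delta(x)\log\frac1{\delta(x)},\qquad S_t(x)\asymp1\wedge\frac{\delta(x)\log(1/\delta(x))}{\sqrt{t\log(1/t)}}.$$
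For the killed process the rate is $\delta\sqrt{\log(1/\delta)}$ by [16]. So censoring changes the boundary behavior even though the scaling limit at small scales is Brownian motion.

**Order one.** Let the subordinator have Lévy measure $u^{-3/2}\log^\beta(e+1/u)\,du$, with $\beta\in\mathbb R$. Then $j(r)\asymp r^{-d-1}\log^\beta(1/r)$ and $M(r)\asymp r\log^\beta(1/r)$. The lifetime is finite if and only if $\beta>1$. In that case Theorems 1.2 and 1.3 hold with
$$W(r)\asymp\log^{1-\beta}\frac1r,\qquad S_t(x)\asymp1\wedge\Big(\frac{\log(1/t)}{\log(1/\delta(x))}\Big)^{\beta-1}.$$
Here the decay is logarithmic, and it is slower than the rate $\Phi(\delta)/\delta$ suggested by the stable case.

## References

[1] J. Bae, J. Kang, P. Kim and J. Lee, Heat kernel estimates for symmetric jump processes with mixed polynomial growths. *Ann. Probab.* 47 (2019).

[2] M. T. Barlow, A. Grigor'yan and T. Kumagai, Heat kernel upper bounds for jump processes and the first exit time. *J. Reine Angew. Math.* 626 (2009).

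[3] K. Bogdan, K. Burdzy and Z.-Q. Chen, Censored stable processes. *Probab. Theory Related Fields* 127 (2003).

[4] K. Bogdan, T. Grzywny and M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. *Ann. Probab.* 38 (2010).

[5] K. Bogdan, T. Grzywny and M. Ryznar, Density and tails of unimodal convolution semigroups. *J. Funct. Anal.* 266 (2014).

[6] K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal Lévy processes. *Probab. Theory Related Fields* 162 (2015).

[7] E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions. *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987).

[8] Z.-Q. Chen and P. Kim, Green function estimate for censored stable processes. *Probab. Theory Related Fields* 124 (2002).

[9] Z.-Q. Chen, P. Kim and R. Song, Two-sided heat kernel estimates for censored stable-like processes. *Probab. Theory Related Fields* 146 (2010).

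[10] S. Cho, P. Kim, R. Song and Z. Vondraček, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings. *J. Math. Pures Appl.* 143 (2020).

[11] S. Cho, P. Kim, R. Song and Z. Vondraček, Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets. arXiv:2611.25564.

[12] M. M. Fall, Regional fractional Laplacians: boundary regularity. *J. Differential Equations* 320 (2022).

[13] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter, 2011.

[14] F. Grube and X. Ros-Oton, Boundary regularity for general elliptic operators of order $2s$. arXiv:2605.18711.

[15] Q.-Y. Guan, Boundary Harnack inequalities for regional fractional Laplacian. Preprint, 2007.

[16] P. Kim and A. Mimica, Estimates of Dirichlet heat kernels for subordinate Brownian motions. *Electron. J. Probab.* 23 (2018). Numbering follows the arXiv version.

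[17] P. Kim, R. Song and Z. Vondraček, Two-sided Green function estimates for killed subordinate Brownian motions. *Proc. London Math. Soc.* 104 (2012).

[18] N. S. Landkof, *Foundations of Modern Potential Theory*. Springer, 1972.

[19] A. Mimica, Heat kernel estimates for subordinate Brownian motions. *Proc. London Math. Soc.* 113 (2016).

[20] V. Wagner, Censored symmetric Lévy-type processes. *Forum Math.* 31 (2019).
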